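\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,enumerate,a4,parskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\qed}{\hfill\ensuremath{\Box}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{On the sharp Davenport-Stothers inequality\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f,g$ be polynomials of degrees $2M,3M$ in characteristic $p>3$ with $f^3\neq g^2$. We give an explicit lower bound for $\deg(f^3-g^2)$ and prove that it is attained for all $M$ outside a set of density zero. We determine all pairs $(M,p)$ for which the classical Davenport-Stothers inequality holds. We also show that the least possible degree has maximal order $\kappa_p\sqrt M$, with an explicit constant $\kappa_p$. The examples come from Frobenius base change, combined with Chebyshev polynomials and a gluing construction.
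\end{abstract}

\section{Introduction}
\label{s:intro}

Our starting point is the following inequality.

\begin{Theorem}[Davenport \cite{Dav}]
If $f,g\in\mathbb C[t]$ have degrees $2M$ and $3M$, where $M\geq1$, and $f^3\neq g^2$, then $\deg(f^3-g^2)\geq M+1$.
\end{Theorem}

Stothers \cite{St} proved that equality occurs for each $M$, and Shioda \cite{Sh} related the extremal pairs to elliptic surfaces. Now let $k$ be an algebraically closed field of characteristic $p>3$. We say that $d\geq0$ \emph{occurs for $M$} if there are $f,g\in k[t]$ of degrees $2M,3M$ with $\deg(f^3-g^2)=d$. Let $\mu_p(M)$ be the least such $d$. Following \cite{SS}, we say that \emph{$DS(M)$ holds mod $p$} if $\mu_p(M)\geq M+1$.

Sch\"utt and Schweizer \cite[Thm.~1.2]{SS} discovered that $DS(M)$ fails mod $p$ for all large $M$, and found the exact threshold for $p>29$. They gave a sufficient criterion for $DS(M)$, settled $p=7$, and listed the answer for $p=31$, remarking that other individual primes could be treated similarly. They also proved $\mu_p(M)\geq4$, $5$ or $6$ for $M>2$, depending on the parity of $M$ and on $p$. These constants are attained for infinitely many $M$, but say little about a given $M$. Their theorem is the version of Davenport's inequality used in recent work on integral points \cite[\S6.1]{GHL}.

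We replace the constants by a bound which is almost always exact. Throughout, $q$ is a power of $p$, and
\[
c_q=\begin{cases}5,&\text{if } q=1,\\ 2,&\text{if } q>1,\ q\equiv1 \bmod 6,\\ 1,&\text{if } q\equiv 5\bmod 6.\end{cases}
\]
Call an integer $d$ \emph{admissible of type $(n,q)$} for $M$ if $n\geq1$ is an integer and
\begin{equation}\label{eq:adm}
6M=nq+d,\qquad n+6\leq c_q\,d.
\end{equation}
The least admissible integer is
\[
\lambda_p(M)=\min_{q=1,p,p^2,\dots}\left(6M-q\left\lfloor\frac{6\,(c_qM-1)}{c_q\,q+1}\right\rfloor\right).
\]
The term $q=1$ equals $M+1$.

\begin{Theorem}\label{Thm:main}
Let $p>3$ and $M\geq1$.
\begin{enumerate}[(a)]
\item Every $d<6M$ which occurs for $M$ is admissible. In particular, $\mu_p(M)\geq\lambda_p(M)$.

\item Conversely, let $d$ be admissible of type $(n,q)$ with $q>1$. Then $d$ occurs for $M$ in each of the following cases:
\[
q\equiv5\bmod6;\qquad n<p;\qquad d\geq \tfrac n2+6\log_3n.
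\]

\item $DS(M)$ holds mod $p$ if and only if $\lambda_p(M)=M+1$. For $p>29$, this means that
\[
\frac{(n-1)\,p}5<M<\frac16\left(np+\frac{n+6}{c_p}\right)\quad\text{for some } n\in\{1,\dots,6\}.
\]
For $p\leq29$, the values of $M$ are those of Table \ref{T}.

\item The equality $\mu_p(M)=\lambda_p(M)$ holds for all but $O(\sqrt{pX}\,\log X)$ integers $M\leq X$, where $X\geq2$ and the implied constant is absolute. It also holds whenever $DS(M)$ fails mod $p$ and $6M<p^2$. If $p\equiv5\bmod6$, the last condition can be relaxed to $6M<p^3$.

\item We have
\[
\limsup_{M\to\infty}\frac{\mu_p(M)}{\sqrt M}=\kappa_p:=
\begin{cases}
(p+1)\sqrt{\dfrac3p},&\text{if } p\equiv1\bmod6,\\[3mm]
(2p^2-1)\sqrt{\dfrac{3}{p(p-1)(2p-1)}},&\text{if } p\equiv5\bmod6.
\end{cases}
\]
\end{enumerate}
\end{Theorem}

The parts of the theorem are established in Proposition \ref{Prop:nec}, Corollary \ref{Cor:suff}, Proposition \ref{Prop:DS} with Corollary \ref{Cor:list}, Proposition \ref{Prop:almost} and Proposition \ref{Prop:limsup}. We do not prove $\mu_p(M)=\lambda_p(M)$ for every $M$, and we know of no exception.

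Section \ref{s:connection} turns base changes of the $j$-line into pairs $(f,g)$. The idea of combining them with Frobenius and quadratic twists is taken from \cite{SS}. Section \ref{s:conditions} proves the lower bound. The constructions of Section \ref{s:gluing} match it up to a logarithmic error, also when the degree of the base change is far larger than $p$. Sections \ref{s:DS} and \ref{s:almost} draw the consequences. Section \ref{s:remaining} shows that exactness for all large $M$ is equivalent to an existence problem for polynomials in characteristic $p$.

\section{Connection with elliptic surfaces}
\label{s:connection}

Put $\Delta=f^3-g^2$ and $d=\deg\Delta$. The elliptic surface $y^2=x^3-3fx+2g$ has normalised $j$-invariant
\[
j=f^3/\Delta,\qquad j-1=g^2/\Delta .
\]
If $d<6M$, then $j$ has a pole of order $6M-d$ at $\infty$. We shall build pairs with $j=J^q$ for a polynomial $J$ of degree $n$. This is the meaning of $n$ and $q$ in \eqref{eq:adm}. The quadratic twist
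\begin{equation}\label{eq:twist}
(f,g)\mapsto(t^2f,\,t^3g)
\end{equation}
preserves $j$ and replaces $(M,d)$ by $(M+1,d+6)$.

For $q\equiv5\bmod6$, Chebyshev polynomials supply all the base changes we need.

\begin{Lemma}\label{Lem:cheb}
If $d$ is admissible of type $(n,q)$ with $q\equiv5\bmod6$, then $d$ occurs for $M$, with $f,g\in\F_p[t]$.
\end{Lemma}

\emph{Proof:} Define monic polynomials $T,U\in\Z[t]$ by $T(x+x^{-1})=x^n+x^{-n}$ and $(x-x^{-1})\,U(x+x^{-1})=x^n-x^{-n}$. Then $T^2-4=(t^2-4)U^2$. Over $\F_p$, let
\[
f=(t^2-4)(T+2)^{(q+1)/3},\qquad g=(t^2-4)^2\,U\,(T-2)^{(q-1)/2}.
\]
We have $g^2=(t^2-4)^3(T+2)(T-2)^q$ and $(T+2)^q-(T-2)^q=4$. Therefore
\[
f^3-g^2=4\,(t^2-4)^3\,(T+2).
\]
This has degree $n+6$, while $f^3$ and $g^2$ have degree $nq+n+6$. By \eqref{eq:adm}, $d\geq n+6$ and $d\equiv n\bmod6$. Now apply \eqref{eq:twist} $(d-n-6)/6$ times. \qed

For $q\equiv1\bmod6$, we need a different kind of base change. A \emph{datum of degree $n\geq1$} is a quadruple $(A,B,C,E)$ in $k[t]$ such that
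\[
A^3C-B^2E=1,\qquad\deg(A^3C)=n.
\]
Its base change is $J=A^3C$, and its \emph{cost} is
\[
2\deg C+3\deg E=5n-6\,(\deg A+\deg B).
\]

\begin{Lemma}\label{Lem:datum}
Let $q\equiv1\bmod6$ and $6M=nq+d$. If there is a datum of degree $n$ and cost less than $d+6$, then $d$ occurs for $M$.
\end{Lemma}

\emph{Proof:} The cost $\gamma$ satisfies $\gamma\equiv-n\equiv d\bmod6$, so $\gamma\leq d$. Let
\[
f=A^q\,C^{(q+2)/3}E,\qquad g=B^q\,C\,E^{(q+3)/2}.
\]
Then $f^3-g^2=C^2E^3\,(J^q-(J-1)^q)=C^2E^3$. This has degree $\gamma$, while $f^3$ and $g^2$ have degree $nq+\gamma$. Apply \eqref{eq:twist} $(d-\gamma)/6$ times. \qed

For $q>1$ with $q\equiv1\bmod 6$, an admissible $d$ satisfies $d\geq n/2+3$ and $d\equiv-n\bmod6$. The least integer with these two properties is
\[
\gamma_0(n)=5n-6\left\lfloor\frac{3n-2}4\right\rfloor .
\]
We call a datum of degree $n$ \emph{tight} if its cost is at most $\gamma_0(n)$. By Lemma \ref{Lem:datum}, a tight datum realises every admissible $d$ of such a type $(n,q)$.

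\section{Conditions on counterexamples}
\label{s:conditions}

In \cite[Cor.~3.3]{SS}, the inequality of Pesenti and Szpiro \cite{PS} is used to show that counterexamples are inseparable. We return to the Riemann-Hurwitz count behind these results and behind \cite{St}, and keep track of the class of $q$ modulo $6$.

\begin{Proposition}[Thm.~\ref{Thm:main} (a)]\label{Prop:nec}
Let $f,g\in k[t]$ have degrees $2M,3M$, and let $\Delta\neq0$ have degree $d<6M$. Write $j=J^q$ with $J\in k(t)$ not a $p$-th power, and let $n$ be the order of the pole of $J$ at $\infty$. Then $d$ is admissible of type $(n,q)$.
\end{Proposition}

\emph{Proof:} Comparing pole orders gives $nq=6M-d$. Let $s\in k$ and $e\geq1$. The identities $J^q=f^3/\Delta$ and $(J-1)^q=g^2/\Delta$ imply the following.
\begin{enumerate}[(i)]
\item If $\ord_sJ=e$, then $\ord_s\Delta=2\ord_sg$ and $\ord_s\Delta\equiv-eq\bmod3$.
\item If $\ord_s(J-1)=e$, then $\ord_s\Delta=3\ord_sf$ and $\ord_s\Delta\equiv e\bmod2$.
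\item If $\ord_sJ=-e$, then $\ord_s\Delta\geq eq$.
\end{enumerate}
Since $dJ\neq0$, the $6$-fold differential
\[
\omega=\frac{(dJ)^6}{J^4(J-1)^3}
\]
on $\PP^1$ is non-zero, so its divisor has degree $-12$. In the three cases above, its order is at least $2e-6$, $3e-6$ and $e-6$ respectively, whether or not $p$ divides $e$. At all other finite points it is regular. Likewise $\ord_\infty\omega\geq n-6$. Hence
\[
n+6\leq\sum_{s\in k}(-\ord_s\omega).
\]
The table lists all possible finite poles of $\omega$, with the bounds on $\ord_s\Delta$ given by (i)--(iii).
\[
\begin{array}{|l||c|c|c|}
\hline
s & -\ord_s\omega & \ord_s\Delta,\ q\equiv1\bmod 6 & \ord_s\Delta,\ q\equiv5\bmod6\\
\hline\hline
\text{simple zero of } J & \leq4 & \geq2 & \geq4\\
\text{double zero of } J & \leq2 & \geq4 & \geq2\\
\text{simple zero of } J-1 & \leq3 & \geq3 & \geq3\\
\text{pole of } J & \leq5 & \geq q & \geq q\\
\hline
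\end{array}
\]
In each row, $-\ord_s\omega\leq c_q\ord_s\Delta$. Summing over $s$ gives $n+6\leq c_qd$. \qed

The type of an admissible integer need not be unique.

\begin{Lemma}\label{Lem:shift}
If $d$ is admissible of type $(n,q)$ with $q>1$ and $p\mid n$, then it is also admissible of type $(n/p,\,pq)$.
\end{Lemma}

\emph{Proof:} This is clear unless $c_q=2$ and $c_{pq}=1$. In that case $p\equiv5\bmod6$, and we need $d\geq n/p+6$. If $n\geq2p$, this follows from $d\geq n/2+3$. If $n=p$, then $d>5$ and $d\equiv-p\equiv1\bmod6$, so $d\geq7$. \qed

\section{Gluing base changes}
\label{s:gluing}

We now construct data of small cost. In degree less than $p$, they can be obtained from characteristic $0$. The good reduction used here is a special case of known criteria (cf.~\cite{Be,Za}), and we include the short argument.

\begin{Lemma}\label{Lem:small}
There is a tight datum of each degree $n<p$.
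\end{Lemma}

\emph{Proof:} We grow a plane tree with black and white vertices, starting from a single edge. Repeat the following four steps, each of which adds one edge. Extend the white leaf to a new black vertex $v$. Extend $v$ to a new white vertex $w$. Extend $w$ to a new black leaf. Attach a third edge to $v$, ending in a white leaf. Stop when there are $n$ edges. The number of black vertices of valency $3$ plus the number of white vertices of valency $2$ is then $\lfloor(3n-2)/4\rfloor$.

By Riemann's existence theorem \cite[\S2.2]{LZ}, there is $J\in\overline\Q[t]$ of degree $n$, with critical values in $\{0,1\}$, such that the multiplicities of the roots of $J$ and $J-1$ are the black and white valencies. After an affine substitution, $J$ is monic and $J(0)=0$. Thus $J=A^3C$ and $J-1=B^2E$ with monic factors and $\deg A+\deg B=\lfloor(3n-2)/4\rfloor$.

Fix a $p$-adic absolute value on $\overline\Q$, and let $\rho$ be a root of $J$ with $|\rho|$ maximal. Suppose $|\rho|>1$. Then $J_1=\rho^{-n}J(\rho t)$ is monic and integral, and its critical values lie in $\{0,\rho^{-n}\}$. So its critical points are integral and reduce to roots of the reduction $\bar J_1$. As $p\nmid n$, all $n-1$ roots of $\bar J_1'$, counted with multiplicity, are roots of $\bar J_1$. But $\bar J_1$ has $r\geq2$ distinct roots, including $0$ and $1$, and their multiplicities are less than $p$. They account for only $n-r$ roots of $\bar J_1'$, a contradiction.

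Hence $J$ is integral, and so are its monic factors $A,C$ and the monic factors $B,E$ of $J-1$. Their reductions form the required datum. \qed

For larger degrees we work directly in characteristic $p$. Call a datum \emph{regular} if $J'\neq0$ and $\gcd(A,C)=\gcd(B,E)=1$. For example, $(1,1,t,t-1)$ is regular of degree $1$ and cost $5$.

\begin{Lemma}\label{Lem:pieces}
For each $i\geq0$, there is a regular datum of degree $2\cdot3^i$ and cost $3^i+3$.
\end{Lemma}

\emph{Proof:} We find $A,B,C$ with
\[
1-B^2=A^3C,\qquad\deg B=3^i,\qquad\deg C=(3^i+3)/2,
\]
such that $C$ is squarefree and prime to $A$. Then $(A,B,C,-1)$ has the stated properties, since $p\nmid2\cdot3^i$.

For $i=0$, take $A=1$, $B=t$, $C=1-t^2$. Given a solution for $i$, write $C=(t-u)\,C_1$ with $u\in k$. Then $A(u)\,C_1(u)\neq0$, so
\[
t\,A(t^3+u),\qquad B(t^3+u),\qquad C_1(t^3+u)
\]
is a solution for $i+1$. \qed

The next lemma is an elementary instance of formal patching (cf.~\cite{HS}). We place small copies of the given base changes near distinct points of the line.

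\begin{Lemma}\label{Lem:glue}
Given regular data of degrees $n_1,\dots,n_r$, there is a datum of degree $n_1+\dots+n_r$ whose cost is the sum of their costs.
\end{Lemma}

\emph{Proof:} Write the data as $(A_i,B_i,C_i,E_i)$ in a variable $x$. After rescaling, we may assume that $J_i=A_i^3C_i$, $A_i$ and $B_i$ are monic.

\emph{Step 1: The equations.} Let $R=k[[\varepsilon]]$ and $N=n_1\cdots n_r$. Choose distinct $z_1,\dots,z_r\in k$, and $u_i\in k^*$ with $u_i^{n_i}\prod_{l\neq i}(z_i-z_l)^{n_l}=1$. Put $\pi_i=u_i\,\varepsilon^{N/n_i}$. Let $F_i,P_i,Q_i$ be monic polynomials in $x$ with unknown coefficients, of the same degrees as $J_i,A_i,B_i$. Define
\[
G_i(t)=\pi_i^{n_i}\,F_i\!\left(\frac{t-z_i}{\pi_i}\right),\qquad J(t)=\varepsilon^{-N}\prod_{i=1}^rG_i(t).
\]
The coefficients of $G_i$ are polynomials over $R$ in the unknowns, and $G_i\equiv(t-z_i)^{n_i}\bmod\varepsilon$. Hence
\[
J(z_i+\pi_ix)=F_i(x)\,V_i(x),\qquad V_i(x)=u_i^{n_i}\prod_{l\neq i}G_l(z_i+\pi_ix)\equiv1\bmod\varepsilon.
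\]
We impose the conditions
\begin{equation}\label{eq:system}
P_i^3\mid F_iV_i,\qquad Q_i^2\mid F_iV_i-1\qquad(i=1,\dots,r).
\end{equation}
Taking remainders turns \eqref{eq:system} into a system of polynomial equations over $R$. Modulo $\varepsilon$, it splits into $r$ independent systems, with solutions $(F_i,P_i,Q_i)=(J_i,A_i,B_i)$.

\emph{Step 2: Lifting the solution.} The differential of the $i$-th system modulo $\varepsilon$ is
\[
(\varphi,\alpha,\beta)\mapsto(\varphi-3A_i^2C_i\,\alpha,\ \varphi-2B_iE_i\,\beta)\in k[x]/(A_i^3)\times k[x]/(B_i^2),
\]
where $\deg\varphi<n_i$, $\deg\alpha<\deg A_i$ and $\deg\beta<\deg B_i$. By regularity, the terms in $\alpha$ and $\beta$ span $(A_i^2)/(A_i^3)\times(B_i)/(B_i^2)$. As $A_i$ and $B_i$ are coprime, the quotient by this subspace is $k[x]/(A_i^2B_i)$. Now $A_i^2B_i$ divides $J_i'\neq0$, so it has degree less than $n_i$. Thus the $\varphi$ map onto the quotient, and the differential is surjective. By Hensel's lemma, \eqref{eq:system} has a solution over $R$.

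\emph{Step 3: Specialising.} Over $K=k((\varepsilon))$, put
\[
A=\prod_iP_i\!\left(\frac{t-z_i}{\pi_i}\right),\qquad B=\prod_iQ_i\!\left(\frac{t-z_i}{\pi_i}\right).
\]
The roots of the $i$-th factors reduce to $z_i$, so factors with different $i$ are coprime. By \eqref{eq:system}, $A^3\mid J$ and $B^2\mid J-1$. This gives a datum over $K$ of degree $\sum n_i$, with $\deg A=\sum\deg A_i$ and $\deg B=\sum\deg B_i$. Its cost is therefore the sum of the given costs.

The coefficients of this datum and the inverses of its four leading coefficients generate a finitely generated $k$-algebra. By the Nullstellensatz, this algebra has a homomorphism to $k$. Applying it preserves the identity and all degrees. \qed

\begin{Proposition}\label{Prop:cost}
\begin{enumerate}[(i)]
\item For each $n\geq1$, there is a datum of degree $n$ and cost at most $n+8$. For $n=6,7$, there is a tight one.
\item For each $n\geq2$, there is a datum of degree $n$ and cost at most $\frac n2+6\log_3n+\frac92$.
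\end{enumerate}
\end{Proposition}

\emph{Proof:} (i) We have regular data of degrees $6,2,1$ and costs $6,4,5$. Write $n=6a+2b+c$ with $0\leq b\leq2$ and $0\leq c\leq1$. Gluing gives cost $n+2b+4c\leq n+8$. For $n=6,7$, this is $6=\gamma_0(6)$ and $11=\gamma_0(7)$.

(ii) Let $m=\lfloor n/2\rfloor$ have digit sum $\sigma$ in base $3$. The least integers with digit sums $2a$ and $2a+1$ are $3^a-1$ and $2\cdot3^a-1$. Hence $3^{\sigma/2}\leq m+1\leq n$. Write $m$ as a sum of $\sigma$ powers of $3$ and glue the corresponding data from Lemma \ref{Lem:pieces}, together with the datum of degree $1$ if $n$ is odd. The cost is at most $\frac n2+3\sigma+\frac92$. \qed

\begin{Corollary}[Thm.~\ref{Thm:main} (b)]\label{Cor:suff}
An admissible $d$ of type $(n,q)$ with $q>1$ occurs if $q\equiv5\bmod6$, or $n<p$, or $d\geq\frac n2+6\log_3n$.
\end{Corollary}

\emph{Proof:} For $q\equiv5\bmod6$, use Lemma \ref{Lem:cheb}. Otherwise apply Lemma \ref{Lem:datum} to the datum of Lemma \ref{Lem:small} if $n<p$, and to that of Proposition \ref{Prop:cost} (ii) if $n\geq p$. \qed

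\begin{Example}
We have $\lambda_5(1000)=125$, of type $(47,125)$, so $\mu_5(1000)=125$. Similarly $\lambda_7(100)=12$, of type $(12,49)$. Gluing two data of degree $6$ shows that $\mu_7(100)=12$.
\end{Example}

\section{$DS$ mod $p$}
\label{s:DS}

Suppose that $d\leq M$ is admissible of type $(n,q)$. Then $q>1$ and $nq\geq5M$. Decreasing $n$ and increasing $d$ accordingly preserves \eqref{eq:adm}. Hence $\lambda_p(M)\leq M$ if and only if, for some $q>1$, the integers
\begin{equation}\label{eq:nd}
n=\lceil5M/q\rceil,\qquad d=6M-nq
\end{equation}
satisfy $n+6\leq c_qd$. Since $5M\geq(n-1)q+1$, these integers always obey
\begin{equation}\label{eq:5d}
5d\geq(n-6)\,q+6.
\end{equation}

\begin{Proposition}[Thm.~\ref{Thm:main} (c)]\label{Prop:DS}
$DS(M)$ holds mod $p$ if and only if $\lambda_p(M)=M+1$.
\end{Proposition}

\emph{Proof:} One direction is Proposition \ref{Prop:nec}. For the other, assume $\lambda_p(M)\leq M$. We must find a counterexample.

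For $p=7$, it is shown in \cite[Lem.~6.1]{SS} that $DS(M)$ fails for every $M\notin\{1,\dots,6,10\}$. For these seven values, the formula gives $\lambda_7(M)=M+1$. So let $p\neq7$.

Choose $q>1$ such that $d$ in \eqref{eq:nd} is admissible of type $(n,q)$. As $d\leq M$, it suffices to show that $d$ occurs. By Corollary \ref{Cor:suff}, we may assume $q\equiv1\bmod6$ and $n\geq p$. By Proposition \ref{Prop:cost} (i) and Lemma \ref{Lem:datum}, we may also assume $d\leq n+2$. Then \eqref{eq:5d} gives
\[
(n-6)(q-5)\leq34.
\]
This is impossible for $p\geq11$, where $n\geq11$ and $q\geq13$. For $p=5$, we have $q\geq25$, so $n\in\{5,6,7\}$. Tight data of degrees $6$ and $7$ exist by Proposition \ref{Prop:cost} (i). If $n=5$, then $d$ is admissible of type $(1,5q)$ by Lemma \ref{Lem:shift}, and Lemma \ref{Lem:cheb} applies. \qed

\begin{table}[ht]
\centering
\begin{tabular}{|c||l|}
\hline
$p$ & $M$\\
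\hline\hline
5 & 1--4, 6--8, 11--13, 16, 17, 21\\
7 & 1--6, 10\\
11 & 1--10, 12, 14, 16, 18, 20\\
13 & 1--4, 6--9, 11, 16\\
17 & 1--9, 11, 12, 14, 15, 18, 21, 24\\
19 & 1--6, 8--10, 12, 13, 16, 23\\
23 & 1--8, 10--12, 14--16, 19, 20, 24, 28\\
29 & 1--10, 12--15, 18--20, 24, 25, 30, 35\\
\hline
\end{tabular}
\caption{All $M$ for which $DS(M)$ holds mod $p\leq29$}
\label{T}
\end{table}

\begin{Corollary}[Thm.~\ref{Thm:main} (c)]\label{Cor:list}
For $p>29$, $DS(M)$ holds mod $p$ exactly for the $M$ in the six intervals of Theorem \ref{Thm:main} (c). For $p\leq29$, it holds exactly for the $M$ in Table \ref{T}.
\end{Corollary}

\emph{Proof:} Let $n,d$ be as in \eqref{eq:nd}. If $q\equiv5\bmod6$, then $d\equiv n\bmod6$, so $d$ is admissible as soon as $d>n$. By \eqref{eq:5d}, this holds if $(n-6)(q-5)>24$. If $q\equiv1\bmod6$, then \eqref{eq:5d} shows that $d$ is admissible if $(n-6)(2q-5)\geq48$. In particular, $DS(M)$ fails if $q>29$ and $n\geq7$, or if $q\geq11$ and $n\geq11$.

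Let $p>29$. Taking $q=p$, we see that $DS(M)$ fails for $M>6p/5$. For $M\leq6p/5$ we have $6M<p^2$, so only $q=p$ matters. Thus $DS(M)$ holds if and only if $n=\lceil5M/p\rceil$ is at most $6$ and $6M<np+(n+6)/c_p$. For $p>29$, the last inequality implies $M\leq np/5$. This gives the stated intervals.

For $11\leq p\leq29$, only $M\leq2p$ remain. For $p=5$, taking $q=25$ leaves $M\leq50$, and for $p=7$, taking $q=49$ leaves $M\leq98$. Evaluating \eqref{eq:nd} in these ranges gives the table. \qed

\section{Sharpness for almost all $M$}
\label{s:almost}

Eliminating $n$ from \eqref{eq:adm}, we see that $d<6M$ is admissible for a given $q$ if and only if
\begin{equation}\label{eq:theta}
d\equiv6M\bmod q\qquad\text{and}\qquad d\geq\frac{6\,(M+q)}{c_q\,q+1}.
\end{equation}

\begin{Lemma}\label{Lem:sqrt}
If $M\geq p$, then $\lambda_p(M)\leq9\sqrt{pM}$.
\end{Lemma}

\emph{Proof:} Choose $q$ with $\sqrt{M/p}<q\leq\sqrt{pM}$. The least $d$ satisfying \eqref{eq:theta} is at most $q+6M/q+6\leq9\sqrt{pM}$. It is either admissible or at least $6M$. In both cases $\lambda_p(M)\leq d$. \qed

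\begin{Proposition}[Thm.~\ref{Thm:main} (d)]\label{Prop:almost}
The number of $M\leq X$ with $\mu_p(M)\neq\lambda_p(M)$ is $O(\sqrt{pX}\,\log X)$, uniformly in $p$ and $X\geq2$. If $DS(M)$ fails for such an $M$, then $6M>p^2$, and $6M>p^3$ if $p\equiv5\bmod6$.
\end{Proposition}

\emph{Proof:} Suppose that $d=\lambda_p(M)\leq M$ does not occur, and let $(n,q)$ be a type of $d$. By Corollary \ref{Cor:suff},
\begin{equation}\label{eq:exc}
q>1,\qquad q\equiv1\bmod6,\qquad n\geq p,\qquad\tfrac n2+3\leq d<\tfrac n2+6\log_3n.
\end{equation}
As $6M>nq$, the second claim follows.

The integers $M<81p$ contribute at most $\min(X,81p)\leq9\sqrt{pX}$ to the count. If $81p\leq M\leq X$, then $d\leq9\sqrt{pM}\leq M$ by Lemma \ref{Lem:sqrt}, so an exceptional $M$ satisfies \eqref{eq:exc}. Since $nq\geq5M$, we get
\[
n\leq2d\leq18\sqrt{pnq/5},\qquad\text{so}\qquad n\leq65\,pq.
\]
Also $n\leq6X/q$. The triple $(q,n,d)$ determines $M$, and for given $n$ there are at most $6\log_3(6X)$ values of $d$ in \eqref{eq:exc}. It remains to note that
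\[
\sum_q\min\left(65\,pq,\ \frac{6X}q\right)=O(\sqrt{pX}),
\]
as one sees by splitting the sum into two geometric series at $q=\sqrt{X/p}$. \qed

\begin{Proposition}[Thm.~\ref{Thm:main} (e)]\label{Prop:limsup}
We have $\limsup_{M\to\infty}\mu_p(M)/\sqrt M=\kappa_p$.
\end{Proposition}

\emph{Proof:} For $q>1$, put $\varphi_q(x)=q+6x/(c_qq)$. Write $c=c_q$ and $c'=c_{pq}$. The linear functions $\varphi_q$ and $\varphi_{pq}$ take the same value $D_q$ at a point $x_q$, where
\[
x_q=\frac{cc'\,p\,(p-1)}{6\,(c'p-c)}\,q^2,\qquad D_q=\frac{c'p^2-c}{c'p-c}\,q,\qquad
\frac{D_q^2}{x_q}=\frac{6\,(c'p^2-c)^2}{cc'\,p\,(p-1)(c'p-c)}.
\]
If $p\equiv1\bmod6$, then $c=c'=2$ and the last ratio is $\kappa_p^2$. If $p\equiv5\bmod6$, the ratio is $\kappa_p^2$ for $(c,c')=(1,2)$. For $(c,c')=(2,1)$ it is smaller, because $(p^2-2)^2/(p-2)<(2p^2-1)^2/(2p-1)$.

\emph{Step 1: Upper bound.} Given $q>1$, let $d$ be the least integer with
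\[
d\equiv6M\bmod q,\qquad d\geq\frac{6M}{c_qq}+6\log_3(6M)+6.
\]
If $d<6M$, then $n=(6M-d)/q\leq6M/q$, so $d$ is admissible and occurs by Corollary \ref{Cor:suff}. If $d\geq6M$, then trivially $\mu_p(M)\leq d$. Hence
\[
\mu_p(M)\leq\varphi_q(M)+6\log_3(6M)+6\qquad\text{for all } q>1.
\]
Every large $M$ lies in an interval $[x_{q/p},x_q]$. The function $\varphi_q(x)/\sqrt x$ is convex in $\log x$ and is at most $\kappa_p$ at both ends of this interval. So $\mu_p(M)\leq\kappa_p\sqrt M+O(\log M)$.

\emph{Step 2: Lower bound.} Let $q\to\infty$ through the powers with $D_q^2=\kappa_p^2x_q$. For these, $pq\leq D_q\leq(p+1)q$. Put $d_0=\lfloor D_q-\sqrt q\rfloor$, and choose $M$ with
\[
x_q\leq M<x_q+p^2q,\qquad6M\equiv d_0\bmod p^2q.
\]
Then $d_0/\sqrt M\to\kappa_p$. By Proposition \ref{Prop:nec}, it suffices to show that no $d<d_0$ is admissible once $q$ is large. Suppose that $d<d_0$ is admissible of type $(n,Q)$. By \eqref{eq:theta}, $d\equiv6M\bmod Q$ and $d\geq6x_q/(c_QQ+1)$.

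If $Q\geq p^2q$, then $d\equiv d_0\bmod p^2q$. This contradicts $0<d<d_0<p^2q$.

If $Q\in\{q,pq\}$, then $d\leq d_0-Q$. Since $D_q=\varphi_Q(x_q)$, we obtain
\[
\frac{6x_q}{c_QQ+1}\leq d\leq\frac{6x_q}{c_QQ}-\sqrt q.
\]
The two fractions differ by at most $6x_q/q^2$, which is bounded. This is a contradiction for large $q$.

If $Q\leq q/p$, then $c_QQ\leq2q/p$ for large $q$, so $d\geq(1-o(1))\,3px_q/q$. But $6x_q/q=c\,(D_q-q)\geq\frac45D_q$, whence $3px_q/q\geq2D_q$. Again $d>d_0$ for large $q$. \qed

\section{The remaining values of $M$}
\label{s:remaining}

The exceptional set allowed in Theorem \ref{Thm:main} (d) has two sources. For the finitely many $M$ where $DS(M)$ holds mod $p$, we have not shown that $M+1$ occurs. For all other $M$, the obstacle is the logarithm in Proposition \ref{Prop:cost}. The next result shows that removing it is also necessary.

\begin{Proposition}
For fixed $p>3$, the following are equivalent:
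\begin{enumerate}[(i)]
\item $\mu_p(M)=\lambda_p(M)$ for all $M$ for which $DS(M)$ fails mod $p$;
\item $\mu_p(M)=\lambda_p(M)$ for all large $M$;
\item there is a tight datum of every degree prime to $p$.
\end{enumerate}
\end{Proposition}

\emph{Proof:} (i) implies (ii) by Corollary \ref{Cor:list}. Assume (iii), and let $\lambda_p(M)\leq M$. By Lemma \ref{Lem:shift}, $\lambda_p(M)$ has a type $(n,q)$ with $q>1$ and $p\nmid n$. It occurs by Lemma \ref{Lem:cheb} or Lemma \ref{Lem:datum}. This proves (i).

Assume (ii), and let $p\nmid n$. By Lemma \ref{Lem:small}, we may take $n>p$. Put $d=\gamma_0(n)$, so that $2d-6<n+12$. Let $q\equiv1\bmod6$ be large and $M=(nq+d)/6$. Then $\lambda_p(M)\leq d$, so there is a pair $(f,g)$ for $M$ with $d'=\deg\Delta\leq d$. Write $j=J^{q'}$, and let $(n',q')$ be the type given by Proposition \ref{Prop:nec}.

We have $n'\leq5d$ and $n'q'\geq nq$. So for large $q$, both $q$ and $q'$ exceed $d$. As $d'\equiv d\bmod\min(q,q')$, it follows that $d'=d$ and $n'q'=nq$. Since $p\nmid n$, we have $q'\leq q$. If $q'<q$, then $n'\geq5n>2d-6$, which contradicts \eqref{eq:adm}. Hence $(n',q')=(n,q)$.

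Now use the local statements in the proof of Proposition \ref{Prop:nec}. As $q>d$, the function $J$ has no finite pole, so it is a polynomial of degree $n$. Write $J=A^3C$ and $J-1=B^2E$ with $C$ cubefree and $E$ squarefree. The congruences for $\ord_s\Delta$ show that $C^2E^3$ divides $\Delta$. So this datum has cost at most $d$, and it is tight. \qed

For $n\equiv2\bmod4$, condition (iii) asks for a polynomial $J$ of degree $n$ in characteristic $p$, with critical values in $\{0,1\}$, such that the roots of $J$ have multiplicity $1$ or $3$ and all roots of $J-1$ are double. Lemmas \ref{Lem:small} and \ref{Lem:pieces} provide it for $n<p$ and for $n=2\cdot3^i$. We leave the general case open.

\end{document}
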